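# Splitting measures by nested cuts: a short proof by differentiation over a finite field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karasev, Roldán-Pensado and Soberón proved that, for a prime power $k$, any $t$ measures in $\mathbb R^d$ can be shared equally among $k$ thieves by $t(k-1)$ nested hyperplane cuts whose directions and nesting pattern are prescribed. Their proof rests on the Özaydin–Volovikov theorem, whose standard proofs use equivariant cohomology or characteristic classes. We give a short, self-contained proof that uses only simplicial chains and polynomials in one variable. The idea is to name the thieves by the elements of the field $\mathbb F_k$, over which differentiation is a linear combination of translations.

## 1. Introduction

### The theorem

A *scheme with $n$ cuts* is a rooted binary tree with $n$ internal nodes and with leaves $0,\dots,n$. Each internal node $u$ has two children $u^+,u^-$ and carries a nonzero vector $v_u\in\mathbb R^d$.

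Choose a threshold $s_u\in[-\infty,\infty]$ for each internal node. A point $\xi\in\mathbb R^d$ starts at the root, and moves from $u$ to $u^+$ if $\langle \xi,v_u\rangle\ge s_u$ and to $u^-$ otherwise. The *piece* $P_i$ is the set of points that arrive at leaf $i$. Up to the boundaries of the pieces, these are exactly the nested partitions of [KRS]. As there, cuts may be at infinity and pieces may be empty.

**Theorem 1** ([KRS, Theorem 3.2]). *Let $k$ be a prime power, $t\ge1$ and $n=t(k-1)$. Fix a scheme with $n$ cuts. Let $\mu_1,\dots,\mu_t$ be Borel probability measures on $\mathbb R^d$ that vanish on every hyperplane orthogonal to one of the $v_u$. Then one can choose the thresholds, and distribute $P_0,\dots,P_n$ among $k$ thieves, so that every thief receives exactly $1/k$ of every measure.*

This includes the absolutely continuous measures considered in [KRS].

### Previous results and proofs

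Theorem 1 extends the necklace theorems of Hobby–Rice [HR], Alon [Al] and de Longueville–Živaljević [LZ]. In the last two, factorising $k$ reduces the problem to primes. That reduction does not respect a prescribed scheme, so here prime powers have to be treated directly.

The simplest earlier proof I know is the original one. It identifies a space of labelled partitions with a join and then quotes the Borsuk–Ulam theorem for $(\mathbb Z/p)^m$ of Özaydin [Öz] and Volovikov [Vo]. The difficulty lies in that theorem, because for $m\geq2$ the group does not act freely on the target sphere. One standard proof compares Serre spectral sequences and uses the localisation theorem for equivariant cohomology; see [BZ, Theorem 3.11]. The other computes a characteristic class in the cohomology ring of the group [Sa, dL]. Recent work still quotes the theorem [So] or uses this machinery [BB]. The related theorem of Blagojević and Soberón [BS] on iterated partitions uses the Fadell–Husseini index.

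Elementary proofs are known for free actions of cyclic groups [Zi, HSSZ] and for one-dimensional necklaces [Me, FHSZ]. For Theorem 1, the cyclic methods give only the case of prime $k$.

### What is new

The contribution is an elementary proof of Theorem 1 that treats all prime powers at once. It quotes no theorem of Borsuk–Ulam type. It uses no cohomology, classifying spaces, mapping degree or connectivity theorem.

The new ingredient is the operator $D$ of Section 2. It acts on simplicial chains, and on each orbit of simplices it is the ordinary derivative of polynomials. With this operator, the classical chain argument for a free action of $\mathbb Z/p$ goes through although our action is not free. In addition, one formula for the thresholds replaces the recursively topologised partition spaces of [KRS].

The join and the test functions are the usual ones, as in [KRS]. The argument with two alternating operators goes back to P. A. Smith; see [Zi, HSSZ] for combinatorial versions. In the language of modular representation theory, $1+D$ generates a *cyclic shifted subgroup*. That idea is due to Dade [Da] and Carlson [Ca] and has been applied to group actions before, for example in [Ad]. No result from these sources is needed.

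### Conventions

Let $F$ be the field with $k$ elements and $p$ its characteristic. We write $C_i(L)$ for the oriented simplicial $i$-chains of a complex $L$, **with coefficients in $F$**. For a $0$-chain $c$, let $\varepsilon(c)$ be the sum of its coefficients, and call $c$ a cycle if $\varepsilon(c)=0$.

Besides $\partial\partial=0$ and $\varepsilon\partial=0$, we use only these textbook facts.

- The cone $w*c$ over a cycle $c$ has boundary $c$.
- Simplicial maps and barycentric subdivision induce linear maps on chains that commute with $\partial$ and preserve $\varepsilon$. Subdivision commutes with simplicial automorphisms.
- Repeated barycentric subdivision makes all simplices of a finite complex arbitrarily small.

## 2. Differentiating chains

Whenever the additive group of $F$ acts on an $F$-vector space by linear operators $T_a$, put

$$
D=\sum_{a\in F\setminus\{0\}}\frac{1-T_a}{a}.
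$$

Every equivariant linear map commutes with $D$.

The basic example is the space of functions $F\to F$, with $(T_af)(z)=f(z+a)$. Each such function is given by a unique polynomial $f$ of degree less than $k$, and

$$
Df=f'. \tag{1}
$$

Indeed, fix $z$. The quotient $g(a)=(f(z+a)-f(z))/a$ is a polynomial in $a$ of degree at most $k-2$, with $g(0)=f'(z)$. Recall that $\sum_{a\in F}a^r=0$ for $0\le r\le k-2$. (For $r=0$ the sum is $k=0$. Otherwise substitute $ba$ for $a$, where $b\ne0$ and $b^r\neq1$.) Hence $\sum_{a\in F}g(a)=0$, which says that $f'(z)=-\sum_{a\ne0}g(a)=(Df)(z)$.

**Lemma 2.** *Let the additive group of $F$ act simplicially on a finite complex $L$, with no nonempty simplex invariant under the whole group. Then on each $C_i(L)$, $i\ge0$,*

$$
\ker D=\operatorname{im}D^{p-1}\qquad\text{and}\qquad \ker D^{p-1}=\operatorname{im}D .
$$

*Proof.* The space $C_i(L)$ is the direct sum of the spans of the orbits of simplices. So it suffices to treat the span $V$ of the orbit of one oriented simplex $\sigma$.

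Let $H\ne F$ be the stabiliser of the underlying simplex. For $h\in H$ we have $T_h\sigma=\eta\sigma$ with $\eta=\pm1$. Since $T_h^p=1$, we get $\eta=\eta^p=1$ in $F$. Thus $T_a\sigma\mapsto T_a\mathbf 1_H$ identifies $V$ equivariantly with the space of functions $F\to F$ that are constant on the cosets of $H$. Its dimension $N=k/|H|$ is a multiple of $p$.

The polynomial

$$
y(z)=\prod_{h\in H}(z-h)
$$

is constant on these cosets. The powers $1,y,\dots,y^{N-1}$ have distinct degrees less than $k$, so they form a basis of $V$. The derivative $y'$ has degree less than $|H|$, and at every point of $H$ it takes the value $\gamma=\prod_{h\in H\setminus\{0\}}h\neq0$. So $y'$ is the constant $\gamma$, and (1) gives

$$
D\,y^r=\gamma\, r\,y^{r-1}\qquad(0\le r<N).
$$

In particular, $Dy^r=0$ exactly when $r\equiv0\pmod p$, and $D^{p-1}y^r\ne0$ exactly when $r\equiv-1\pmod p$. Since $p\mid N$, both $\ker D$ and $\operatorname{im}D^{p-1}$ are spanned by the $y^r$ with $r\equiv0$. Likewise, both $\ker D^{p-1}$ and $\operatorname{im}D$ are spanned by the $y^r$ with $r\not\equiv-1$. ∎

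## 3. A labelling lemma

Call a set $\{i\}\times F$ a *row*. Define two simplicial complexes.

- $X$ has vertex set $\{0,\dots,n\}\times F$. Its simplices are the sets with at most one vertex in each row. The vertex $(i,a)$ will mean "piece $i$ goes to thief $a$".
- $K$ has vertex set $\{1,\dots,t\}\times F$. Its simplices are the sets that contain no whole row. The vertex $(j,a)$ will mean "thief $a$ has too much of measure $j$".

The group $F$ acts on both by $T_b(i,a)=(i,a+b)$. A nonempty invariant set of vertices contains a whole row, so Lemma 2 applies to both complexes. A simplex of $K$ has at most $t(k-1)=n$ vertices, so $C_n(K)=0$.

**Lemma 3.** *There is no equivariant simplicial map from an iterated barycentric subdivision of $X$ to $K$.*

*Proof.* Put $D_i=D$ for odd $i$ and $D_i=D^{p-1}$ for even $i$. These operators commute with $\partial$ and satisfy $\varepsilon D_i=0$. By Lemma 2, $\ker D_i=\operatorname{im}D_{i-1}$.

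*Going up in $X$.* Let $c_0$ be the vertex $(0,0)$, and define the cones

$$
c_i=(i,0)*D_ic_{i-1}\in C_i(X)\qquad(1\le i\le n).
$$

They exist because $D_ic_{i-1}$ uses only the rows $0,\dots,i-1$. We claim that $\partial c_i=D_ic_{i-1}$. It suffices to check that $D_ic_{i-1}$ is a cycle. For $i=1$ this holds because $\varepsilon D_1=0$. For $i\ge2$, induction gives $\partial D_ic_{i-1}=D_iD_{i-1}c_{i-2}=0$.

Suppose the map exists. Subdividing $c_i$ and applying the map gives chains $b_i\in C_i(K)$ with

$$
\varepsilon(b_0)=1,\qquad \partial b_i=D_ib_{i-1},\qquad b_n=0.
$$

*Going down in $K$.* We show that $b_i\in\operatorname{im}\partial+\operatorname{im}D_i$ for $i=n,n-1,\dots,0$. This is clear for $b_n=0$. If $b_i=\partial\alpha+D_i\beta$ with $i\ge1$, then

$$
D_ib_{i-1}=\partial b_i=D_i\,\partial\beta .
$$

So $b_{i-1}-\partial\beta\in\ker D_i=\operatorname{im}D_{i-1}$, which is the assertion for $i-1$.

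Finally, $\varepsilon$ vanishes on $\operatorname{im}\partial+\operatorname{im}D_0$. This contradicts $\varepsilon(b_0)=1$. ∎

## 4. Proof of Theorem 1

**Step 1: weights determine the cuts.** Let $x=(x_0,\dots,x_n)$ be nonnegative weights on the leaves, with sum $1$. For a node $u$, let $x_u$ be the total weight of the leaves in its subtree. Use the thresholds

$$
s_u(x)=\log\frac{x_{u^-}}{x_{u^+}}\in[-\infty,\infty]\quad\text{if }x_u>0,
$$

and $s_u(x)=0$ if $x_u=0$. The resulting pieces $P_i(x)$ have two properties.

**(a)** *If $x_i=0$, then $P_i(x)$ is empty.* Indeed, the root has weight $1$, and no point moves from a node of positive weight to a child of weight $0$.

**(b)** *Each $\mu_j(P_i(x))$ is continuous in $x$.* Fix $x$, and let $\xi$ lie on none of the hyperplanes $\langle\,\cdot\,,v_u\rangle=s_u(x)$. This excludes only a $\mu_j$-null set. Every internal node $u$ on the route of $\xi$ has positive weight, so $s_u$ is continuous at $x$ as a map to $[-\infty,\infty]$. Hence $\xi$ takes the same route for all weights near $x$. Dominated convergence gives (b).

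**Step 2: the excesses.** Name the thieves by the elements of $F$. A point of $X$ is a convex combination $w=\sum_i x_i\,(i,\ell_i)$ with $\ell_i\in F$. Give the piece $P_i(x)$ to thief $\ell_i$. The excess of thief $a$ in measure $j$ is

$$
e_{j,a}(w)=\sum_{i:\ \ell_i=a}\mu_j(P_i(x))-\frac1k .
$$

By (a), this does not depend on the labels $\ell_i$ with $x_i=0$, so it is well defined on $X$. By (b), it is continuous on each closed simplex, and hence on $X$. Moreover,

$$
\sum_{a\in F}e_{j,a}(w)=0,\qquad e_{j,a+b}(T_bw)=e_{j,a}(w). \tag{2}
$$

We need a point at which all the excesses vanish.

**Step 3: labelling.** Suppose there is no such point. By (2), the function $\max_{j,a}e_{j,a}$ is then positive everywhere. By compactness it is at least some $\delta>0$. Subdivide $X$ barycentrically until every $e_{j,a}$ varies by less than $\delta$ on every simplex.

Label each vertex $w$ of the subdivision by a pair $\lambda(w)=(j,a)$ with $e_{j,a}(w)\ge\delta$. Since $F$ acts freely on the points of $X$, this can be done equivariantly: choose the label at one vertex of each orbit, and put $\lambda(T_bw)=(j,a+b)$, as (2) permits.

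If $(j,a)$ labels a vertex of a simplex, then $e_{j,a}>0$ on that whole simplex. Since $\sum_a e_{j,a}=0$, the labels of a simplex contain no whole row. So $\lambda$ is an equivariant simplicial map to $K$, contradicting Lemma 3. ∎

## 5. Consequences of the same proof

Steps 2 and 3 use only properties (a) and (b) of the partition. So the Voronoi version of the theorem follows at once, without the theorem on prescribing the measures of Voronoi cells that its original proof quotes.

**Theorem 4** ([KRS, Theorem 4.1]). *Let $k$ be a prime power and $n=t(k-1)$. Let $f_0,\dots,f_n$ be continuous real functions on a topological space $Z$. Let $\mu_1,\dots,\mu_t$ be Borel probability measures on $Z$ that vanish on every level set of $f_i-f_{i'}$ for $i\neq i'$. Then there are $\theta_0,\dots,\theta_n\in[-\infty,\infty)$, not all $-\infty$, such that the cells*

$$
V_i=\{\xi\in Z: f_i(\xi)+\theta_i\ge f_{i'}(\xi)+\theta_{i'}\text{ for all }i'\}
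$$

*can be distributed among $k$ thieves, each receiving $1/k$ of every measure.*

*Proof.* Put $\xi$ in $P_i(x)$ if $i$ is the least index maximising $x_i\exp f_i(\xi)$. The maximum is positive, which gives (a). For fixed $x$ and almost every $\xi$ the maximiser is unique, so it is unchanged for nearby weights. Dominated convergence gives (b). Up to a null set, $P_i(x)$ is the cell $V_i$ for the constants $\theta_i=\log x_i$. Now apply Steps 2 and 3. ∎

**Strips and paths.** The strip theorem [KRS, Theorem 2.2], from which that paper reads off its result on paths with few turns, is a case of Theorem 1 with $k=d=2$. Take a scheme that first cuts the plane into horizontal strips and then cuts each of the prescribed strips once vertically. If both parts of a strip go to the same thief, move that vertical cut to infinity.

**The Özaydin–Volovikov theorem.** Step 3 shows that *any* continuous functions $e_{j,a}$ on $X$ satisfying (2) have a common zero. So the argument also proves the prime-power theorem that [KRS] quotes.
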